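\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Interpolation of $\Gamma$-evaluations]{A short proof of the
interpolation theorem for $\Gamma$-evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

For complex $a,b,c$ with $c\notin\Z_{\le0}$, let $F(a,b,c\,|\,z)$ be Gauss's
function, given for $|z|<1$ by
$$\sum_{n\ge0}\frac{(a)_n(b)_n}{(c)_n\,n!}\,z^n.$$
On certain lines in parameter space, and at certain arguments, it reduces to a
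quotient of $\Gamma$-functions. Beukers and Forsg\r{a}rd \cite{BF} call such
identities \emph{$\Gamma$-evaluations}. One of their examples,
$$F\big(3t,t+\tfrac16,\tfrac12\,|\,{-3}\big)=\frac{\cos\pi t}{16^t}\,
\frac{\Gamma(t+\frac12)\Gamma(\frac13)}{\Gamma(t+\frac13)\Gamma(\frac12)},$$
shows that an exponential and a periodic factor may appear as well.

Ebisu \cite{Eb} derived a large supply of such identities from contiguity.
Put $\beta=(a,b,c)$ and fix a shift vector $\gamma=(k,l,m)\in\Z^3$. There is a
relation
\begin{equation}\label{contiguity}
F(\beta+\gamma\,|\,z)=R_\gamma(\beta,z)F(\beta\,|\,z)
+Q_\gamma(\beta,z)F'(\beta\,|\,z)
\end{equation}
with rational coefficients, and $(\beta,z_0)$ is called \emph{admissible} if
$Q_\gamma(\beta+t\gamma,z_0)$ vanishes identically in $t$. In that case the
function
$$f(t)=F(\beta+t\gamma\,|\,z_0)$$
satisfies $f(t+1)=R(t)f(t)$, where $R(t)=R_\gamma(\beta+t\gamma,z_0)$. An
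exponential $R_0^t$ times a suitable $\Gamma$-quotient solves the same
recurrence, so the two solutions differ by a periodic factor. The main theorem
of \cite{BF}, Theorem~2.5 there, says that this factor is $g(e^{2\pi it})$ for a
Laurent polynomial $g$, whose pole orders at $0$ and $\infty$ are at most
\begin{equation}\label{BFbound}
\pm\frac{\arg R_0}{2\pi}+\frac{|k\arg(1-z_0)|}{2\pi}+\frac{|l|+|m-l|-|m|}{4},
\end{equation}
with the upper sign at $0$ and the lower sign at $\infty$. Our purpose is to
give a short proof of this theorem.

The plan of identifying the periodic factor by its growth is not ours. It is
that of \cite{BF}, and before that of Iwasaki \cite{Iw}; see also
\cite[\S3]{IK}. Iwasaki considered real parameters with $-1<z_0<1$ and either
$0<k<m$ or $0<l<m$. From the asymptotics of $f$ he deduced that the periodic
factor is then constant and that $R$ has degree zero. The only proof of the
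general theorem known to us is the one in \cite{BF}. It estimates Euler's
integral for parameters where this converges. The estimate is carried over to
other parameters by contiguity, which calls for a Wronskian argument to locate
the poles of the coefficients. A separate argument in twisted cohomology shows
that $R$ has degree zero.

We replace these steps by a single estimate, made on Pochhammer's double loop.
This classical contour also occurs in \cite{BF}, but is not used there to bound
$f$. Since it is compact, no question of convergence arises, and we get an
inequality without any restriction on $\Re t$. Letting $t$ go to infinity
horizontally gives the degree of $R$. Letting it go to infinity vertically
gives the Laurent polynomial. The bounds come out a little sharper than
\eqref{BFbound}, and in the last section we use this to prove an evaluation
that was conjectured in \cite{BF}.

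Our conventions are those of \cite{BF}. We take $z_0\ne1$, as \eqref{BFbound}
presupposes. The function $F$ is continued to $\C\setminus[1,\infty)$, and for
$z_0>1$ its value is the limit from the upper half plane. Accordingly we put
$$\theta=\arg(1-z_0)\in[-\pi,\pi).$$
We use two classical facts about $F$, see \cite[\S15.2(ii) and 15.6.1]{DLMF}.
First, $F(a,b,c\,|\,z_0)/\Gamma(c)$ is entire in $a,b,c$. Second, for
$\Re c>\Re b>0$ we have Euler's integral
\begin{equation}\label{euler}
F(a,b,c\,|\,z_0)=\frac{\Gamma(c)}{\Gamma(b)\Gamma(c-b)}
\int_L\frac{x^{b-1}(1-x)^{c-b-1}}{(1-z_0x)^a}\,dx,
\end{equation}
with principal branches. Here $L=[0,1]$, except when $z_0>1$, in which case $L$
is any circular arc from $0$ to $1$ in the upper half plane. In both cases
$\arg(1-z_0x)$ stays between $0$ and $\theta$ on $L$. Identities in $t$ are
understood as identities of meromorphic functions.

\section{Interpolation}

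Write $t=\sigma+i\tau$. The example $F(t,1,1\,|\,z_0)=(1-z_0)^{-t}$, of modulus
$|1-z_0|^{-\sigma}e^{\theta\tau}$, shows what to expect of $f$. Its growth is at
most exponential in $\sigma$, and $\theta$ causes growth in only one of the two
vertical directions. To state the general bound we put
$$y^+=\max(y,0),\qquad \mu=\frac{|l|+|m-l|-|m|}{4}.$$
All estimates below are for $|\tau|$ sufficiently large and \emph{arbitrary}
$\sigma$, with implied constants independent of $t$. We start with a form of
Stirling's formula.

\begin{lemma}\label{stirling}
Let $n\in\R$ and $w\in\C$, with $w\notin\Z_{\le0}$ if $n=0$. Then, locally
uniformly in $w$,
$$\log|\Gamma(w+nt)|=n\sigma\log|t|-\tfrac\pi2|n\tau|+O(|\sigma|+\log|t|).$$
\end{lemma}

\begin{proof}
This is clear for $n=0$. Otherwise put $s=w+nt$, so that $|\Im s|\ge1$. By
\cite[Ch.~8, \S4]{Ol} we have, for $|\arg s|<\pi$,
$$\log\Gamma(s)=(s-\tfrac12)\log s-s+\tfrac12\log2\pi
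+\int_0^\infty\frac{\{u\}-\{u\}^2}{2(u+s)^2}\,du,$$
where $\{u\}$ is the fractional part. The integral is bounded for
$|\Im s|\ge1$. Now take real parts, and use $\log|s|=\log|t|+O(1)$ and
$\Im s\cdot\arg s=\frac\pi2|\Im s|+O(|\Re s|)$.
\end{proof}

\begin{proposition}\label{growth}
Let $\beta\in\C^3$, with $c\notin\Z_{\le0}$ if $m=0$. For every $\epsilon>0$,
$$\log|f(t)|\le(k\theta\tau)^++(2\pi\mu+\epsilon)|\tau|+O(|\sigma|+\log|t|).$$
\end{proposition}

\begin{proof}
Choose $\eta>0$ with $\eta(|k|+|l|+|m-l|)\le\epsilon$, and take $L$ so flat
that $|\arg x|$ and $|\arg(1-x)|$ are less than $\eta$ on it. Let $P$ be
Pochhammer's loop. It starts on $L$, travels along $L$, and runs in turn
through small circles about $1,0,1,0$, the first two counterclockwise and the
last two clockwise. The circles leave $1/z_0$ outside.

For $\Re c>\Re b>0$ the circles can be shrunk to points. So integrating over
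$P$ instead of $L$ multiplies the integral in \eqref{euler} by
$$(1-e^{2\pi ib})(1-e^{2\pi i(c-b)})=-4e^{\pi ic}\sin\pi b\,\sin\pi(c-b).$$
We absorb $e^{\pi ic}$ by setting $-x=e^{-\pi i}x$ and $x-1=e^{-\pi i}(1-x)$.
The reflection formula then gives the classical representation
(cf.\ \cite[15.6.5]{DLMF})
\begin{equation}\label{loop}
F(a,b,c\,|\,z_0)=-\frac{\Gamma(c)\Gamma(1-b)\Gamma(1+b-c)}{4\pi^2}
\int_P\frac{(-x)^{b-1}(x-1)^{c-b-1}}{(1-z_0x)^a}\,dx.
\end{equation}
By analytic continuation it holds whenever the three $\Gamma$-factors are
finite.

Each of $\arg x$ and $\arg(1-x)$ goes up by $2\pi$ once along $P$ and comes
down again. So, if the circles are small enough, we have everywhere on $P$
$$|\arg(-x)|<\pi+\eta,\qquad|\arg(x-1)|<\pi+\eta,$$
and $\arg(1-z_0x)$ is within $\eta$ of the interval between $0$ and $\theta$.

Now replace $\beta$ by $\beta+t\gamma$ in \eqref{loop}. This multiplies the
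integrand by $(-x)^{lt}(x-1)^{(m-l)t}(1-z_0x)^{-kt}$. Since
$|u^t|=|u|^\sigma e^{-\tau\arg u}$, and $P$ is compact and avoids $0,1,1/z_0$,
the logarithm of the modulus of the integral is at most
$$(k\theta\tau)^++\pi(|l|+|m-l|)|\tau|+\epsilon|\tau|+O(|\sigma|+1).$$
To the $\Gamma$-factors we apply Lemma~\ref{stirling} with $n=m,\,-l,\,l-m$.
These three numbers add up to zero, so the terms in $\sigma\log|t|$ cancel and
we are left with
$$-\tfrac\pi2(|m|+|l|+|m-l|)|\tau|+O(|\sigma|+\log|t|).$$
Adding the last two displays gives the assertion.

We have passed over the cases $l=0$, $b\in\Z_{>0}$ and $l=m$, $c-b\in\Z_{>0}$,
in which a $\Gamma$-factor is infinite. In these cases move $b$ along a small
circle around its given value, keeping $a$ and $c$ fixed. The estimate holds
uniformly on the circle. As $f(t)$ is entire in $b$, it holds at the centre by
the maximum principle.
\end{proof}

We come to the theorem. It applies to every admissible quadruple, and it
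contains \cite[Theorem~2.5]{BF} because $(\pm k\theta)^+\le|k\theta|$.

\begin{theorem}\label{main}
Let $m\ge0$, and let $c\notin\Z_{\le0}$ if $m=0$. Suppose that
$f(t)=F(\beta+t\gamma\,|\,z_0)$ satisfies $f(t+1)=R(t)f(t)$ with
$$R(t)=R_0\,\frac{\prod_{j=1}^r(t+\alpha_j)}{\prod_{j=1}^{r'}(t+\delta_j)},
\qquad R_0\in\C^\times.$$
Then $r=r'$ unless $f$ is identically zero, and there is a
$g\in\C[z,1/z]$ such that
$$f(t)=g(e^{2\pi it})\,R_0^t\,
\frac{\prod_{j=1}^r\Gamma(t+\alpha_j)}{\prod_{j=1}^{r'}\Gamma(t+\delta_j)}.$$
The pole orders of $g$ at $0$ and at $\infty$ are at most
$$\frac{\arg R_0+(k\theta)^+}{2\pi}+\mu\qquad\text{and}\qquad
\frac{-\arg R_0+(-k\theta)^+}{2\pi}+\mu$$
respectively, where $\arg R_0$ is the argument used to define $R_0^t$.
\end{theorem}

\begin{proof}
If $f=0$ take $g=0$. Otherwise consider the non-zero function
$$G(t)=f(t)\,R_0^{-t}\,
\frac{\prod_j\Gamma(t+\delta_j)}{\prod_j\Gamma(t+\alpha_j)}.$$
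It has period $1$. Since $m\ge0$ it has no poles for large $\sigma$, and so it
is entire. Lemma~\ref{stirling} and Proposition~\ref{growth} give
\begin{equation}\label{key}
\begin{split}
\log|G(t)|\le{}&(r'-r)\big(\sigma\log|t|-\tfrac\pi2|\tau|\big)
+\tau\arg R_0+(k\theta\tau)^+\\
&+(2\pi\mu+\epsilon)|\tau|+O(|\sigma|+\log|t|).
\end{split}
\end{equation}

First keep $\tau$ fixed and large. If $r\ne r'$, the right hand side tends to
$-\infty$ as $(r'-r)\sigma\to-\infty$. Being periodic, $G$ would then vanish on
a horizontal line, hence everywhere. Therefore $r=r'$.

Next keep $\sigma$ in $[0,1]$. We have $G(t)=\sum_{n\in\Z}g_ne^{2\pi int}$,
where for every $\tau$
$$g_n=\int_0^1G(\sigma+i\tau)\,e^{-2\pi in(\sigma+i\tau)}\,d\sigma.$$
If $g_n\ne0$, it follows from \eqref{key} that
$$0\le(2\pi n+\arg R_0)\tau+(k\theta\tau)^++(2\pi\mu+\epsilon)|\tau|
+O(\log|\tau|).$$
Divide by $|\tau|$, let $\tau\to\pm\infty$, and then let $\epsilon\to0$. We
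find
$$-(k\theta)^+-2\pi\mu\ \le\ 2\pi n+\arg R_0\ \le\ (-k\theta)^++2\pi\mu.$$
Thus $g(z)=\sum g_nz^n$ is a Laurent polynomial with the stated pole orders.
\end{proof}

\begin{remark}
The proof never uses that $k,l,m$ are integers. The theorem therefore holds for
real shift vectors too, such as those considered in \cite{Iw}.
\end{remark}

\begin{remark}
In \cite[Lemma~4.1]{BF} the equality $r=r'$ is proved for admissible quadruples
that are \emph{non-resonant}, whether or not $f$ vanishes. Non-resonance means
that none of $a+kt$, $b+lt$, $c-a+(m-k)t$, $c-b+(m-l)t$ is a constant integer.
The case $f=0$ is of no consequence for the evaluation, but our argument covers
it too. In that case $z_0\ne0$. For generic $t$ none of the four numbers is an
integer, so the hypergeometric equation has irreducible monodromy
\cite[Prop.~3.3]{BH}. The branches of $F$ then span all solutions, and one of
them is non-zero at $z_0$. Continue \eqref{contiguity} and \eqref{loop} in $z$
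to this branch. The recurrence is unchanged, and $P$ is deformed into another
compact loop avoiding $0,1,1/z_0$. So \eqref{key} holds for this branch with a
different multiple of $|\tau|$, and $r=r'$ follows as before.
\end{remark}

\section{A sample $\Gamma$-evaluation}

The following identity was found experimentally in \cite[\S6]{BF} and left
there as a conjecture. The bounds \eqref{BFbound} allow five unknown
coefficients in $g$, and too few special values were available to determine
them. Theorem~\ref{main} allows only three.

\begin{corollary}
As functions of $t\in\C$,
$$F\big(3t,t+\tfrac12,\tfrac32\,|\,9\big)
=-\frac{1-e^{2\pi it}+e^{4\pi it}}{6\sqrt3\cdot64^t}\,
\frac{\Gamma(t-\frac16)\Gamma(t+\frac16)}{\Gamma(t+\frac13)\Gamma(t+\frac23)}.$$
\end{corollary}

\begin{proof}
Call the left hand side $f(t)$. We first check the recurrence, by a telescoping
relation of the kind used in \cite[\S4]{BF}. Put $h=t+\frac12$ and
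\begin{align*}
K_t&=x^{t-1/2}(1-x)^{-t}(1-9x)^{-3t},\\
p&=(3h-1)(3h-2)+18h(9h-4)x-81h(3h-1)x^2.
\end{align*}
Differentiation shows that
$$\frac{\partial}{\partial x}\left(\frac{xp\,K_t}{(1-9x)^2}\right)
=8(2h-1)(36h^2-1)K_{t+1}+h(3h-1)(3h-2)K_t.$$
Integrate this over $L$ for $-\frac12<\Re t<0$, where the boundary terms
vanish. By \eqref{euler} we have
$\int_LK_t\,dx=\Gamma(t+\frac12)\Gamma(1-t)f(t)/\Gamma(\frac32)$, and likewise
for $t+1$. Hence
$$f(t+1)=\frac1{64}\,
\frac{(t-\frac16)(t+\frac16)}{(t+\frac13)(t+\frac23)}\,f(t),$$
and this extends to all $t$ by continuation.

Now apply Theorem~\ref{main} with $\gamma=(3,1,0)$, $\theta=-\pi$,
$\mu=\frac12$ and $\arg R_0=0$. The bounds are $\frac12$ at $0$ and $2$ at
$\infty$, so $g$ is a polynomial of degree at most $2$. The function $f$ is
entire, whereas the $\Gamma$-quotient has poles at $t=\pm\frac16$. Hence
$g(e^{\pm\pi i/3})=0$, and $g$ is a constant multiple of $1-z+z^2$. At $t=0$ we
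have $f=1$ and the $\Gamma$-quotient equals $-6\sqrt3$, which fixes the
constant.
\end{proof}

\end{document}
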